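# Finite-sample collective quantum inference at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a collective measurement on $n$ copies of a quantum state whose output is within total variation distance $O(n^{-1/2})$ of the Gaussian shift with the Holevo covariance, uniformly over a local parameter ball. For $p$ parameters, this replaces the rate $n^{-1/(p+5)}(\log n)^{p/(p+5)}$ of Ning (2026). The bound is polynomial in $p$. It depends on the model only through two density derivative bounds and one observable norm, with no condition on dimension, rank or spectral gaps. The excess quadratic risk obeys a bound of the same order, without projection. The new ingredient is a correction to the measurement coupling that removes the disturbance caused by double commutators and has a uniformly bounded norm. A qubit model shows that no measurement can improve the order of the total variation bound. A second model shows that ordered Gaussian instruments cannot do better than $n^{-1/4}$. For faithful finite-dimensional models, a multistage procedure removes the known center and keeps the order $n^{-1/2}$ for both risk and confidence coverage.

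## 1. Introduction

The Holevo bound describes the precision with which several parameters of a quantum state can be estimated from many copies (Holevo, 2011). Reaching it generally requires a joint measurement of observables that do not commute. A confidence region or test built from such a measurement is only as accurate as the Gaussian approximation to its outcome law. For classical sample means, the Berry–Esseen theorem sets the benchmark for this accuracy at $n^{-1/2}$.

Quantum local asymptotic normality provides rates under spectral assumptions. Guţă, Janssens and Kahn (2008) obtain errors of order $n^{-1/4+\zeta}$, for any $\zeta>0$, for qubits with distinct positive eigenvalues. Kahn and Guţă (2009) and Yang, Chiribella and Hayashi (2019) obtain polynomial rates in finite dimension when the spectrum is nondegenerate. Asymptotic attainability has also been reached through a quantum likelihood ratio (Yamagata, Fujiwara and Gill, 2013) and through random purification (Zhou, 2026). Tsang (2026) couples the copies linearly to bosonic pointers and leaves open how many copies the approximation needs.

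The closest work is Ning (2026), who analyzes the ordered Gaussian instruments of Yamagata, Fujiwara and Gill at finite $n$. That analysis allows repeated eigenvalues and uses two density derivatives. For a fixed faithful finite-dimensional model, it bounds the total variation error and the excess projected risk by
$$O\big(n^{-1/(p+5)}(\log n)^{p/(p+5)}\big).$$
The exponent tends to zero as $p$ grows, and the center of the local model must be known. We ask: *can one explicit measurement reach the Holevo covariance at the classical rate $n^{-1/2}$, for any number of parameters and any spectrum?*

Let $\rho_\theta$, $\theta\in\Theta\subset\mathbb R^p$, be states on a separable Hilbert space, and put $\rho=\rho_{\theta_0}$. Choose bounded Hermitian observables satisfying
$$\operatorname{Tr}\rho X_j=0,\qquad \operatorname{Tr}(\partial_k\rho_{\theta_0})X_j=\delta_{jk}.\tag{1.1}$$
For a weight $W\succ0$, set $Z_{jk}=\operatorname{Tr}\rho X_jX_k$ and
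$$V=\operatorname{Re}Z+W^{-1/2}\operatorname{abs}\big(W^{1/2}(\operatorname{Im}Z)W^{1/2}\big)W^{-1/2},\tag{1.2}$$
where $\operatorname{abs}(M)=(M^*M)^{1/2}$. The Holevo bound $C_W$ is the infimum of $\operatorname{Tr}WV$ under (1.1). Write $\epsilon_{\rm opt}=\operatorname{Tr}WV-C_W$ for the gap of the chosen list.

Our measurement acts on $\rho_{\theta_0+h/\sqrt n}^{\otimes n}$ and returns an estimate $\widehat h$ with law $P_{n,h}$. Theorem 3.7 gives
$$\sup_{|h|\le r}\operatorname{TV}\{P_{n,h},N(h,V)\}\le C\,\frac{p^{11/4}\Lambda^3+p^2\Lambda^2D_1r+\Lambda D_2r^2}{\sqrt n}.\tag{1.3}$$
Here $C$ is an absolute constant, $D_1,D_2$ bound the density derivatives, and $\Lambda$ is the norm of the standardized observable list defined in Section 2. The comparison law contains no smoothing term. For a fixed model and radius, the theorem also gives
$$\sup_{|h|\le r}\mathbb E_h\|\widehat h-h\|_W^2\le C_W+\epsilon_{\rm opt}+O(n^{-1/2}).\tag{1.4}$$

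An informal count explains the construction. A pointer with resolution $\eta$ adds variance $\eta^2$ and rotates every copy through a common random angle $s$ of size $1/(\eta\sqrt n)$. The usual ancilla cancels expected commutators, so the rotation does not move the output mean at first order. Expected double commutators still move it by $\sqrt n\,|s|^2$. Balancing this drift against $\eta^2$ gives only $n^{-1/4}$.

We cancel the drift by adding a quadratic operator term and a cubic phase to the coupling. The Jacobi identity makes the resulting equations solvable. A suitable choice among the solutions keeps the correction bounded even when the equations are nearly singular. The remaining errors of size $n^{-1/4}$ are odd in $s$, so they contribute only through their squares.

> **Algorithm 1. Corrected collective measurement**
>
> **Inputs.** The model, center $\theta_0$, radius $r$, weight $W$, a list satisfying (1.1), and $n$ copies.
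>
> 1. **Standardize.** Attach the ancilla of Section 2.2 to each copy and form $A=V^{-1/2}U$.
> 2. **Compute the correction.** Evaluate the tensor $T$ in (3.1) and the operators $B_{kl}$ in (3.4).
> 3. **Couple.** Prepare $p$ Gaussian pointers with the resolution $\eta_n$ in (3.16). Let each copy interact with them once through the unitary (3.5).
> 4. **Read the pointers.** Record the outcome $Y$ of the measurement (3.6).
>
> **Outputs.** The estimate $\widehat h=V^{1/2}Y$, and the regions and tests of Corollary 3.8.

Section 2 fixes notation and recalls the ancilla. Section 3 constructs the measurement, proves (1.3) and (1.4), and treats an unknown center. Section 4 proves the two lower bounds, and Section 5 concludes. Appendix A proves a Fourier inequality, and Appendix B analyzes the multistage procedure.

## 2. Model, distances and observables

### 2.1 Distances and density regularity

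We write $|\cdot|$ for the Euclidean norm on $\mathbb C^p$. The operator, trace and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{\rm F}$, and $\|y\|_W^2=y^TWy$. Through Section 3.4 and in Appendix A, $C$ and $c$ denote positive absolute constants that may change between lines.

Besides $\operatorname{TV}(P,Q)=\sup_E|P(E)-Q(E)|$, we use the weighted distance
$$d_*(P,Q)=\int_{\mathbb R^p}\big(1+|y|^2/p\big)\,|P-Q|(dy)\ \ge\ 2\operatorname{TV}(P,Q).$$
The law of a random vector $Y$ is $\mathcal L(Y)$.

The density map is assumed to be $C^2$ in trace norm near the ball $|\theta-\theta_0|\le r/\sqrt n$. For $j=1,2$, the constant $D_j$ bounds the trace norm of its $j$th derivative along unit directions on that ball. We assume $V\succ0$. This holds in every faithful finite-dimensional model with nonsingular symmetric logarithmic derivative (SLD) information $\mathbb I$, because $V\succeq\operatorname{Re}Z\succeq\mathbb I^{-1}$.

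### 2.2 The ancilla and a standardized list

We take the following step from Ning (2026, Section 3.2). By (1.2), $V-Z\succeq0$. Let $l_j\in\mathbb C^p$ be the columns of $(V-Z)^{1/2}$. With the ancillary space $\mathbb C|0\rangle\oplus\mathbb C^p$, put
$$\bar\rho_\theta=\rho_\theta\otimes|0\rangle\langle0|,\qquad U_j=X_j\otimes\mathbf 1+\mathbf 1\otimes\big(|l_j\rangle\langle0|+|0\rangle\langle l_j|\big).$$
Then $\operatorname{Tr}\bar\rho_\theta U_j=\operatorname{Tr}\rho_\theta X_j$ and $\operatorname{Tr}\bar\rho_{\theta_0}U_jU_k=V_{jk}$. The state $\varrho=\bar\rho_{\theta_0}$ and the list $A=V^{-1/2}U$ therefore satisfy
$$\operatorname{Tr}\varrho A_j=0,\qquad\operatorname{Tr}\varrho A_jA_k=\delta_{jk}.\tag{2.1}$$
Sections 3.1–3.3 apply to any state and bounded Hermitian list satisfying (2.1).

Define
$$\Lambda=\Big\|\sum_jA_j^2\Big\|^{1/2}\ge\sqrt p,\qquad L=p^{1/4}\Lambda,\qquad A[s]=\sum_js_jA_j.$$
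For the list above, $\Lambda^2\le p\|V^{-1}\|\max_j\|U_j\|^2$. The column operator with entries $A_j$ has norm $\Lambda$. Hence, for complex vectors $s$ and matrices $M$,
$$\|A[s]\|\le\Lambda|s|,\qquad\Big\|\sum_{a,b}M_{ab}A_aA_b\Big\|\le\Lambda^2\|M\|.\tag{2.2}$$

## 3. Corrected collective inference

We first build a one-copy unitary family whose disturbance of the mean vanishes to second order. We then write the characteristic function of the output as a symmetric mixture of $n$th powers. A bound on this mixture at complex frequencies gives the total variation estimate.

### 3.1 Double commutators and a bounded correction

Put $\omega(P,Q)=\operatorname{Tr}\varrho\,i[P,Q]$, which is real for Hermitian $P,Q$. Define
$$J_{kl}=i[A_k,A_l],\qquad T_{jkl}=\omega(A_j,J_{kl}).\tag{3.1}$$
By (2.1), $\operatorname{Tr}\varrho J_{kl}=0$. Antisymmetry and the Jacobi identity give
$$T_{jkl}=-T_{jlk},\qquad T_{jkl}+T_{klj}+T_{ljk}=0.\tag{3.2}$$
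For an operator array $B_{kl}$, write $B[s,s']=\sum_{k,l}s_ks'_lB_{kl}$.

**Lemma 3.1 (Bounded correction).** *There are Hermitian operators $B_{kl}=B_{lk}$ with $\operatorname{Tr}\varrho B_{kl}=0$ such that*
$$\omega(A_j,B_{kl})-\omega(A_k,B_{jl})=\tfrac12T_{ljk}\quad\text{for all }j,k,l,\tag{3.3}$$
*and $\|B[s,s']\|\le3L^2|s||s'|$ for all $s,s'\in\mathbb C^p$.*

*Proof.* We solve (3.3) for the numbers $b_{jkl}=\omega(A_j,B_{kl})$ and then realize them by commutators.

The assertion is covariant under real orthogonal changes of the list $A$. Diagonalizing the Gram matrix of the slices $T_j=(T_{jkl})_{k,l}$, we may assume that these slices are orthogonal, with Frobenius norms $\nu_1\ge\dots\ge\nu_p\ge0$. For $k\le l$, set
$$b_{jkl}=b_{jlk}=\tfrac12T_{kjl}\,\mathbf 1\{j<l\},\qquad B_{kl}=B_{lk}=\sum_{j:\nu_j>0}\frac{b_{jkl}}{\nu_j^2}\sum_{a,b}T_{jab}J_{ab}.\tag{3.4}$$

We claim that $b_{jkl}-b_{kjl}=\frac12T_{ljk}$. Both sides are antisymmetric in $j,k$, so let $j<k$. If $l\le k$, then $b_{kjl}=0$ and $b_{jkl}=\frac12T_{ljk}$. If $l>k$, the difference is $\frac12(T_{kjl}-T_{jkl})=\frac12T_{ljk}$ by (3.2).

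Put $\widehat T_{jkl}=|T_{jkl}|/\nu_j$, with value zero when $\nu_j=0$. Then $\sum\widehat T_{jkl}^2\le p$. For $j<l$, (3.2) and $\nu_l\le\nu_j$ give
$$|T_{kjl}|\le|T_{jkl}|+|T_{ljk}|\le\nu_j(\widehat T_{jkl}+\widehat T_{ljk}).$$
Thus, for all indices,
$$|b_{jkl}|\le\tfrac12\nu_j\big(\widehat T_{jkl}+\widehat T_{ljk}+\widehat T_{kjl}\big).$$
In particular, $b_{jkl}=0$ when $\nu_j=0$, and $\sum_{j:\nu_j>0}\sum_{k,l}b_{jkl}^2/\nu_j^2\le9p/4$.

Orthogonality of the slices now gives $\omega(A_j,B_{kl})=b_{jkl}$, which proves (3.3). Each $B_{kl}$ is a real combination of the centered Hermitian operators $J_{ab}$. Finally, $B[s,s']=\sum M_{ab}J_{ab}$ for a matrix $M$ with
$$\|M\|_{\rm F}^2=\sum_{j:\nu_j>0}\nu_j^{-2}\Big|\sum_{k,l}b_{jkl}s_ks'_l\Big|^2\le\frac{9p}4|s|^2|s'|^2.$$
By (2.2), $\|B[s,s']\|\le2\Lambda^2\|M\|_{\rm F}\le3L^2|s||s'|$. ∎

Define the corrected coupling by
$$H(s)=A[s]+\tfrac12B[s,s]+\tfrac1{12}\omega\big(A[s],B[s,s]\big)\mathbf 1,\qquad v(s)=e^{iH(s)}.\tag{3.5}$$
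For real $s$, the operator $v(s)$ is unitary and $A_j(s)=-iv(s)^*\partial_jv(s)$ is Hermitian, with $A_j(0)=A_j$. The means $\operatorname{Tr}\varrho A_j(s)$ form, up to sign, the connection of Berry (1984) for a purification of $\varrho$.

**Lemma 3.2 (Second-order cancellation).** *The Taylor series of $\operatorname{Tr}\varrho A_j(s)$ at zero has no term of degree at most two.*

*Proof.* Duhamel's formula gives
$$A_j(s)=\int_0^1e^{-iyH}(\partial_jH)e^{iyH}dy=\partial_jH-\tfrac i2[H,\partial_jH]-\tfrac16[H,[H,\partial_jH]]+O(|s|^3).$$
The terms of degree zero and one have zero mean, since $A_j$, $B_{jk}$ and $J_{kj}$ are centered. With $b_{jkl}=\omega(A_j,B_{kl})$, the three displayed terms contribute at degree two
$$\sum_{k,l}s_ks_l\Big\{\tfrac1{12}(b_{jkl}+2b_{kjl})+\big(\tfrac14b_{jkl}-\tfrac12b_{kjl}\big)+\tfrac16T_{klj}\Big\}.$$
By (3.3), the expression in braces equals $\frac16(T_{ljk}+T_{klj})=-\frac16T_{jkl}$. It is antisymmetric in $k,l$, so the sum vanishes. ∎

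### 3.2 The measurement and its characteristic function

For $\eta>0$, let $\phi_\eta(\xi)=(2\eta^2/\pi)^{p/4}e^{-\eta^2|\xi|^2}$ and define
$$K_y=(2\pi)^{-p/2}\int_{\mathbb R^p}e^{-i\xi^Ty}\,\phi_\eta(\xi)\,v(\xi/\sqrt n)^{\otimes n}\,d\xi,\qquad M_{n,\eta}(dy)=K_y^*K_y\,dy.\tag{3.6}$$
This is a pointer measurement of the kind introduced by Arthurs and Kelly (1965). The pointers start in the state $\phi_\eta$, their position $\xi$ controls a unitary on each copy, and their momentum is read. The ordered Gaussian instruments of Ning (2026) are obtained by replacing $v(s)$ with $e^{is_pU_p}\cdots e^{is_1U_1}$.

For a state $\sigma$ and $s,u\in\mathbb C^p$, put
$$z_\sigma(s,u)=\operatorname{Tr}\sigma\,v(s-u/2)^{-1}v(s+u/2).$$

**Proposition 3.3 (Exact output law).** *The measure (3.6) is a normalized positive operator-valued measure (POVM). On $\sigma^{\otimes n}$, its outcome satisfies*
$$\mathbb Ee^{it^TY}=e^{-\eta^2|t|^2/2}\,\mathbb E\,z_\sigma(S,t/\sqrt n)^n,\qquad S\sim N\big(0,(4n\eta^2)^{-1}I_p\big).\tag{3.7}$$

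*Proof.* For a vector $\psi$, the function $y\mapsto K_y\psi$ is the unitary Fourier transform of $\Psi(\xi)=\phi_\eta(\xi)v(\xi/\sqrt n)^{\otimes n}\psi$. Plancherel's theorem gives
$$\int e^{it^Ty}\|K_y\psi\|^2dy=\int\langle\Psi(\xi-t/2),\Psi(\xi+t/2)\rangle\,d\xi.$$
At $t=0$ this equals $\|\psi\|^2$, which proves normalization. For general $t$, use $\phi_\eta(\xi-t/2)\phi_\eta(\xi+t/2)=e^{-\eta^2|t|^2/2}\phi_\eta(\xi)^2$ and average over the eigenvectors of $\sigma^{\otimes n}$. ∎

For real $s$, define the disturbed mean and covariance by
$$m(s)_j=\operatorname{Tr}\sigma A_j(s),\qquad\Sigma(s)_{jk}=\operatorname{Re}\operatorname{Tr}\sigma A_j(s)A_k(s)-m(s)_jm(s)_k.$$
Write $g^\pm(s)=\frac12\{g(s)\pm g(-s)\}$ for the even and odd parts of a function. Put $\delta=\|\sigma-\varrho\|_1$ and $x=L|s|$.

**Lemma 3.4 (One-copy expansion).** *For every state $\sigma$ and every real $s$,*
$$\begin{aligned}|m^-(s)|&\le CL(\delta x+x^3),&|m^+(s)-m(0)|&\le CLx(\delta x+x^3),\\ \|\Sigma^-(s)\|&\le CL^2(x+x^4),&\|\Sigma^+(s)-I_p\|&\le CL^2(\delta+x^2+x^4).\end{aligned}\tag{3.8}$$
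*For a real unit vector $a$ and $k\le4$, the $k$th derivative of $y\mapsto\log z_\sigma(s,ya)$ at zero is at most $CL^k(1+x)^{2k}$ in modulus. If $x\le1/20$ and $u\in\mathbb C^p$ satisfies $L|u|\le1/20$, then*
$$\big|\log z_\sigma(s,u)-iu^Tm(s)+\tfrac12u^T\Sigma(s)u\big|\le CL^3|u|^3.\tag{3.9}$$

*Proof.* We identify two Taylor coefficients and then apply Cauchy's estimates.

For real $s,u$, let $G(y)=v(s-yu/2)^*v(s+yu/2)$. Then $G'(0)=i\sum_ju_jA_j(s)$. Differentiating $G(y)G(-y)=\mathbf 1$ twice gives $G''(0)=G'(0)^2$. Hence the quadratic Taylor polynomial of $\log z_\sigma(s,\cdot)$ is $iu^Tm(s)-\frac12u^T\Sigma(s)u$.

By (2.2) and Lemma 3.1, $\|H(s)\|\le x+\frac32x^2+\frac12x^3$ for complex $s$. On the complex domain $L|s|,L|u|<1/10$, we therefore have $\|H(s\pm u/2)\|\le1/5$ and
$$\|v(s-u/2)^{-1}v(s+u/2)-\mathbf 1\|\le e^{2/5}-1<\tfrac12.$$
So $\log z_\sigma$ is holomorphic there and $|\log z_\sigma|\le1$. Since $\sigma-\varrho$ has trace zero, also $|\log z_\sigma-\log z_\varrho|\le\delta$.

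Cauchy's estimates in $u$ prove (3.9). They also show that $m$ and $\Sigma$ extend holomorphically to $L|s|<1/10$, where they are bounded by $CL$ and $CL^2$. They differ there from their versions at $\sigma=\varrho$ by at most $CL\delta$ and $CL^2\delta$. At $\sigma=\varrho$, we have $\Sigma(0)=I_p$, and $m$ starts at degree three by Lemma 3.2.

A holomorphic function bounded by $M$ on this ball has a degree-$k$ component bounded by $M(10x)^k$. Summing the odd and even components separately proves (3.8) for $x\le1/20$.

For real $s$ and $k\ge1$, the polynomial $H$ satisfies $\|\partial_a^kH(s)\|\le CL^k(1+x)^2$. Duhamel's formula and unitarity then give
$$\|\partial_a^kv(s)\|\le CL^k(1+x)^{2k},\qquad k\le4.\tag{3.10}$$
Since $z_\sigma(s,0)=1$, the derivative bound in the lemma follows. Its cases $k=1,2$ imply (3.8) for $x>1/20$. ∎

### 3.3 The output law at an arbitrary state

Integrating a uniform density error over $\mathbb R^p$ costs a factor exponential in $p$. The next lemma lets that factor fall only on exponentially small remainders. Let $\varphi$ be the $N(0,I_p)$ density.

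**Lemma 3.5 (Complex frequencies and total variation).** *There is an absolute constant $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, $R=\lambda\sqrt p$ and $b\ge0$. Suppose $F$ is an entire function on $\mathbb C^p$ with*
$$|F(t)-1|\le\min\{1,\,b(1+|t|/\sqrt p)^6\}\quad\text{for }|t|\le R.$$
*For a probability density $f$ with characteristic function $\widehat f$, put*
$$\mathcal J=\int_{\mathbb R^p}\big|\widehat f(t)-\mathbf 1\{|t|\le R/e\}\,e^{-|t|^2/2}F(t)\big|\,dt.$$
*Then*
$$\int(1+|y|^2/p)(\varphi-f)_+\,dy\le C\big(b+e^{-\lambda^2/100}+\lambda^{p+2}\mathcal J\big).$$

The proof is in Appendix A. For a state $\sigma$, set
$$\mu=\sqrt n\,(\operatorname{Tr}\sigma A_j)_{j\le p},\qquad\varepsilon=\eta^2+\frac{pL^4\delta^2}{\eta^2}.$$

**Theorem 3.6 (Gaussian approximation of the output).** *Assume (2.1) and $pL^3/\sqrt n\le\eta^2\le1$. For every state $\sigma$, the outcome of (3.6) on $\sigma^{\otimes n}$ satisfies*
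$$|\mathbb EY-\mu|\le C\eta\sqrt\varepsilon,\qquad\big\|\mathbb E(Y-\mu)(Y-\mu)^T-I_p\big\|\le C\varepsilon,\tag{3.11}$$
$$\sup_{|a|=1}\mathbb E\{a^T(Y-\mu)\}^4\le C(1+\varepsilon)^2,\tag{3.12}$$
$$d_*\{\mathcal L(Y-\mu),N(0,I_p)\}\le Cp\,\varepsilon.\tag{3.13}$$

*Proof.* We record the sizes of the terms in Lemma 3.4, compute the moments, and then verify the hypotheses of Lemma 3.5.

*Sizes.* Put $q=2\eta\sqrt{n/p}\,|S|$ and $x=L|S|$. Since $pq^2\sim\chi_p^2$, we have $\mathbb Ee^{q^2/4}\le\sqrt2$ and $\mathbb Ee^{pq^2/4}=2^{p/2}$. Also $\sqrt n\,Lx=qL^2\sqrt p/(2\eta)$. The assumption $L^3/\sqrt n\le\eta^2/p$ and the definition of $\varepsilon$ give
$$x\le L^2x\le\frac{q\eta}{\sqrt p},\qquad\sqrt n\,L\delta x\le q\sqrt\varepsilon,\qquad\sqrt n\,Lx^3\le\frac{q^3\eta}{\sqrt p},\qquad L^2\delta\le\varepsilon.$$
Let $M=\sqrt n\{m(S)-m(0)\}$ and $\Sigma=\Sigma(S)$. By (3.8),
$$\begin{aligned}|M^-|&\le C\Big(q\sqrt\varepsilon+\frac{q^3\eta}{\sqrt p}\Big),&|M^+|&\le Cq\eta\Big(q\sqrt\varepsilon+\frac{q^3\eta}{\sqrt p}\Big),\\ \|\Sigma^-\|&\le C\frac{q\eta}{\sqrt p}(1+x^3),&\|\Sigma^+-I_p\|&\le C\Big\{\varepsilon+\frac{q^2\eta^2}p(1+x^2)\Big\}.\end{aligned}\tag{3.14}$$

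*Moments.* By (3.7), the characteristic function of $Y-\mu$ is $\mathbb E\chi_S(t)$, where
$$\chi_S(t)=e^{-\eta^2t^Tt/2-it^T\mu}\,z_\sigma(S,t/\sqrt n)^n.$$
The bound (3.10) permits four differentiations under the expectation, so $Y$ has four moments.

Write $i^kc_k$ for the $k$th derivative of $y\mapsto\log\chi_S(ya)$ at zero. Then $c_1=a^TM$ and $c_2=\eta^2+a^T\Sigma a$. Lemma 3.4 and $L^3\le\sqrt n$ give $|c_3|+|c_4|\le C(1+q)^8$. Since $S$ is symmetric,
$$\mathbb EY-\mu=\mathbb EM^+,\qquad\mathbb E(Y-\mu)(Y-\mu)^T=\eta^2I_p+\mathbb E\Sigma^++\mathbb EMM^T.\tag{3.15}$$
The fourth moment in direction $a$ is $\mathbb E(c_4+4c_3c_1+3c_2^2+6c_2c_1^2+c_1^4)$. Substituting (3.14) and using $\eta^2\le\varepsilon$ proves (3.11) and (3.12).

*Complex frequencies.* Put $\beta=p\varepsilon$. By (3.11), the left side of (3.13) is at most $4+C\varepsilon$. We may therefore assume that $\beta$ is below a sufficiently small absolute constant. Note that $\eta^2\le\beta/p$. Define
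$$\mathcal G=\{q\le\eta^{-1/4}\},\qquad\lambda=\beta^{-1/20},\qquad R=\lambda\sqrt p,\qquad R_1=c_0p/\eta^2,$$
where $c_0\le1/20$ is a small absolute constant. Then $\lambda\ge\lambda_0$ and $R\le R_1$.

On $\mathcal G$ we have $x\le\eta^{3/4}\le1/20$. For $|t|\le R_1$ we have $L^3|t|/\sqrt n\le c_0$. Thus (3.9) applies, and
$$\chi_S(t)=\exp\{-\tfrac12t^Tt+\Psi_1+\Psi_2\},\qquad\Psi_1=it^TM^--\tfrac12t^T\Sigma^-t.$$
The term $\Psi_2$ collects the even parts, the smoothing term and the cubic remainder. For complex $t$ with $\zeta=|t|/\sqrt p\le\lambda$, (3.14) gives on $\mathcal G$
$$\begin{aligned}|\Psi_1|&\le C\{(q\sqrt\beta+q^3\eta)\zeta+q\sqrt\beta\,\zeta^2\},\\|\Psi_2|&\le C\{q\eta(q\sqrt\beta+q^3\eta)\zeta+(\beta+q^2\eta^2)\zeta^2+\beta\zeta^3\}.\end{aligned}$$
Since $\eta\le\sqrt\beta$, it follows that
$$|\Psi_1|\le C\sqrt\beta(1+q)^3(1+\zeta)^2,\qquad|\Psi_2|\le C\beta(1+q)^4(1+\zeta)^3.$$
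On $\mathcal G$ we also have $q^3\eta\le\beta^{1/8}$ and $q\eta\le\beta^{3/8}$. Together with $\zeta\le\beta^{-1/20}$, these give $|\Psi_1|+|\Psi_2|\le1+q$.

Let $F(t)=e^{t^Tt/2}\,\mathbb E[\mathbf 1_{\mathcal G}\chi_S(t)]$. This function is entire because $S$ is bounded on $\mathcal G$. The term $\Psi_1$ is odd in $S$ and $\mathcal G$ is symmetric, so $\mathbb E[\mathbf 1_{\mathcal G}\Psi_1]=0$. Also $\mathbb P(\mathcal G^c)\le\eta^2\mathbb Eq^8\le C\beta$. Using $|e^w-1-w|\le|w|^2e^{|w|}$, we obtain for $|t|\le R$
$$|F(t)-1|\le\mathbb P(\mathcal G^c)+\mathbb E\,\mathbf 1_{\mathcal G}\big\{|\Psi_2|+(|\Psi_1|+|\Psi_2|)^2e^{1+q}\big\}\le C\beta(1+\zeta)^6.$$
The last expression is at most $C\beta^{7/10}\le1$. Hence Lemma 3.5 applies to the density $f$ of $Y-\mu$, with $b=C\beta$.

*Remaining frequencies.* For real $t$, unitarity gives $|\chi_S(t)|\le e^{-\eta^2|t|^2/2}$. On $\mathcal G$, (3.14) gives $\Sigma\succeq\frac34I_p$. Since $m(S)$ is real, (3.9) yields
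$$|\chi_S(t)|\le\exp\{-\tfrac38|t|^2+Cc_0|t|^2\}\le e^{-|t|^2/4}\quad\text{on }\mathcal G,\text{ for }|t|\le R_1,$$
by the choice of $c_0$.

Split $\mathcal J$ into the contribution of $\mathcal G^c$, that of $\mathcal G$ with $R/e<|t|\le R_1$, and that of $\mathcal G$ with $|t|>R_1$. Gaussian integration gives, in this order,
$$\mathcal J\le\big(C\eta^{-1}e^{-\eta^{-1/2}/4}\big)^p+\big(Ce^{-\lambda^2/60}\big)^p+\big(C\eta^{-1}e^{-c_0^2/(4\eta^2)}\big)^p.$$
Now $\lambda^{p+2}\le\lambda^{3p}$ and $\lambda\le\eta^{-1/10}$. After multiplication by $\lambda^3$, each of the three bases is at most $\beta$. Thus $\lambda^{p+2}\mathcal J\le3\beta$, and Lemma 3.5 gives
$$\int(1+|y|^2/p)(\varphi-f)_+\,dy\le C\beta.$$
Finally, $|f-\varphi|=2(\varphi-f)_++(f-\varphi)$. The weighted integral of $f-\varphi$ equals $\mathbb E|Y-\mu|^2/p-1$, which is at most $C\varepsilon$ by (3.11). This proves (3.13). ∎

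### 3.4 From the output law to local guarantees

Return to the model of Section 2, and set
$$\eta_n^2=\frac{p^{7/4}\Lambda^3+p\Lambda^2D_1r}{\sqrt n},\qquad\gamma_n=\frac{\Lambda D_2r^2}{2\sqrt n}.\tag{3.16}$$
Apply $M_{n,\eta_n}$ to the $n$ copies and their ancillas. Let $P_{n,h}$ be the law of $\widehat h=V^{1/2}Y$ at $\theta=\theta_0+h/\sqrt n$.

**Theorem 3.7 (Local output and risk bounds).** *Assume (1.1), the conditions of Section 2.1, and $\eta_n\le1$. Then*
$$\sup_{|h|\le r}\operatorname{TV}\{P_{n,h},N(h,V)\}\le Cp\,\eta_n^2+\gamma_n,\tag{3.17}$$
$$\sup_{|h|\le r}\mathbb E_h\|\widehat h-h\|_W^2\le(C_W+\epsilon_{\rm opt})\{1+C(\eta_n^2+\gamma_n^2)\}.\tag{3.18}$$

*Proof.* Take $\sigma=\bar\rho_{\theta_0+h/\sqrt n}$ in Theorem 3.6. Then $\delta\le D_1r/\sqrt n$. By (3.16), $\eta_n^2$ is at least $pL^3/\sqrt n$ and at least $\sqrt pL^2\delta$. Hence $\varepsilon\le2\eta_n^2$.

Taylor's formula, (1.1) and (2.2) give $|\mu-V^{-1/2}h|\le\gamma_n$. The total variation distance between two Gaussian laws with covariance $I_p$ is at most the distance between their means. Therefore (3.13) implies (3.17).

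By (3.11), the second-moment matrix of $Y-V^{-1/2}h$ differs from $I_p$ in operator norm by at most
$$C\eta_n^2+C\gamma_n\eta_n^2+\gamma_n^2\le C(\eta_n^2+\gamma_n^2).$$
Taking the trace against $V^{1/2}WV^{1/2}$ proves (3.18). ∎

Let $\varepsilon_n$ be the right side of (3.17), and let $q_{p,1-\alpha}$ be the $(1-\alpha)$-quantile of $\chi^2_p$.

**Corollary 3.8 (Confidence regions and tests).** *Under Theorem 3.7, the following statements hold uniformly for $|h|,|h_0|\le r$.*

1. *The region $\{h':(\widehat h-h')^TV^{-1}(\widehat h-h')\le q_{p,1-\alpha}\}$ has coverage within $\varepsilon_n$ of $1-\alpha$.*
2. *The test that rejects $h_0$ outside this region has power within $\varepsilon_n$ of the noncentral chi-square value with noncentrality $(h-h_0)^TV^{-1}(h-h_0)$.*

*Proof.* Each statement concerns one event in $\widehat h$, whose probability under $N(h,V)$ is the stated value. Apply (3.17). ∎

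### 3.5 An unknown center and multistage inference

A single pilot must be large to place the center accurately and small to leave copies for the final measurement. We avoid this conflict with stages of doubling size, all of which enter the estimate.

Let the Hilbert space be finite dimensional, and let $\mathcal K\subset\Theta$ be compact and convex. Assume that the model is $C^2$ near $\mathcal K$. Assume also that on $\mathcal K$ it is one-to-one and faithful, with nonsingular SLD information. Fix a Borel choice $X_\theta$ of Holevo minimizers, with covariance $V_\theta$ and value $C_W(\theta)=\operatorname{Tr}WV_\theta$. Appendix B shows that the corresponding norms $\Lambda$ have a finite bound $\bar\Lambda$. Put
$$K=\lfloor\tfrac12\log_2n\rfloor,\qquad n_k=\lfloor2^{k-K-1}n\rfloor\quad(1\le k\le K),\qquad N=\sum_{k=1}^Kn_k,\qquad w_k=\frac{n_k}N.$$
The remaining $n_0=n-N$ copies satisfy $\sqrt n\le n_0\le2\sqrt n+K$. The procedure has three steps.

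1. Measure $n_0$ copies with a fixed finite informationally complete POVM. Let $\vartheta_1\in\mathcal K$ minimize the Euclidean distance between the outcome probabilities and the observed frequencies.
2. For $k=1,\dots,K$, apply (3.6) to $n_k$ fresh copies, with center $\vartheta_k$ and $\eta^2=p^{7/4}\bar\Lambda^3/\sqrt{n_k}$. From the outcome $Y_k$, form $\widehat\theta_k=\vartheta_k+n_k^{-1/2}V_{\vartheta_k}^{1/2}Y_k$. Let $\vartheta_{k+1}$ be its Euclidean projection onto $\mathcal K\cap\{\theta':|\theta'-\vartheta_1|\le n^{-1/8}\}$.
3. Let $g_k(\theta')$ be the bias that $\widehat\theta_k$ would have at parameter $\theta'$, with the center $\vartheta_k$ held fixed. This function is known from (3.15). Put $\widetilde\theta_k=\widehat\theta_k-g_k(\vartheta_K)$.

The estimator and the pivot are
$$\widehat\theta=\sum_kw_k\widetilde\theta_k,\qquad Z_n(\theta)=\sqrt N\sum_kw_kV_{\vartheta_k}^{-1/2}(\widetilde\theta_k-\theta).$$

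**Theorem 3.9 (Uniform guarantees without a known center).** *Under these assumptions, there is a constant $C'$ such that, for all sufficiently large $n$,*
$$\sup_{\theta\in\mathcal K}\big|n\,\mathbb E_\theta\|\widehat\theta-\theta\|_W^2-C_W(\theta)\big|\le\frac{C'}{\sqrt n},\qquad\sup_{\theta\in\mathcal K}\operatorname{TV}\{\mathcal L_\theta(Z_n(\theta)),N(0,I_p)\}\le\frac{C'}{\sqrt n}.$$
*In particular, the ellipsoid $\{\theta':|Z_n(\theta')|^2\le q_{p,1-\alpha}\}$ has coverage error at most $C'/\sqrt n$ throughout $\mathcal K$. If $\theta\mapsto V_\theta$ is Lipschitz, then also*
$$\sup_{\theta\in\mathcal K}\operatorname{TV}\{\mathcal L_\theta(\sqrt n(\widehat\theta-\theta)),N(0,V_\theta)\}\le\frac{C'}{\sqrt n}.$$

The proof is in Appendix B. The constant $C'$ depends on the model, $\mathcal K$, $W$ and the pilot POVM. The set $\mathcal K$ may contain eigenvalue crossings.

The Lipschitz condition holds for full state tomography. In that case (1.1) determines $X_\theta$ as a $C^1$ function of $\theta$, and the matrix absolute value is Lipschitz in Frobenius norm (Araki and Yamagami, 1981).

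## 4. Qubit illustrations and lower bounds

Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices. The example of Ning (2026) is $\rho_\theta=\frac12(\mathbf 1+s\sigma_z+\theta_1\sigma_x+\theta_2\sigma_y)$, with $\theta_0=0$ and $W=I_2$. Here $V=(1+s)I_2$, $\|U_j\|=1+\sqrt s$, $D_1=1$ and $D_2=0$, so $\Lambda\le2$. Theorem 3.7 gives the error $C(1+r)/\sqrt n$ uniformly in $0\le s<1$, as long as the local ball lies in the model. The earlier rate is $n^{-1/7}(\log n)^{2/7}$.

### 4.1 A lower bound for every measurement

Consider $\rho_\theta=\frac12(\mathbf 1+\theta_1\sigma_x+\theta_2\sigma_y+\theta_3\sigma_z)$ at $\theta_0=0$. The Pauli matrices form the only list satisfying (1.1), and $V=I_3$. For a POVM $M$ on $n$ copies with outcomes in $\mathbb R^3$, write $P^M_{n,h}$ for its outcome law.

The proof below uses the total-spin method of Bagan et al. (2006) and Hayashi and Matsumoto (2008). The latter also find a term of order $n^{-1/2}$ in the normalized mean squared error at this state. We apply the method to a bounded gain, which makes it a bound on total variation.

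**Theorem 4.1 (Optimality of the rate).** *For every $r>0$ there is $c_r>0$ such that, for all sufficiently large $n$,*
$$\inf_M\sup_{|h|\le r}\operatorname{TV}\{P_{n,h}^M,N(h,I_3)\}\ge c_r/\sqrt n.$$

*Proof.* We compare the best average gain in the Gaussian and quantum experiments. Let $h=ru$ with $u$ uniform on the unit sphere. Give an action $a$ with $|a|\le1$ the gain $2a^Tu-|a|^2\in[-3,1]$. Put
$$\ell(x)=\coth x-1/x,\qquad\psi(x)=x\sinh(x)\,\ell(x)^2.$$

In the Gaussian experiment, the marginal density of the observation is $\varphi(y)e^{-r^2/2}\sinh(r|y|)/(r|y|)$. The posterior mean of $u$ is $a(y)=\ell(r|y|)y/|y|$. Integration in polar coordinates shows that its average gain is
$$G_\infty=r^{-2}e^{-r^2/2}\,\mathbb E\psi(rZ_0),\qquad Z_0\sim N(0,1).$$

In the quantum experiment, put $\tanh b=r/\sqrt n$. The state is $(2\cosh b)^{-n}e^{2b\,u\cdot\mathbf J}$, where $\mathbf J$ is the total spin. A spin-$j$ block has dimension $k=2j+1$, and the trace of $e^{2b\,u\cdot\mathbf J}$ on it is $\chi_k(b)=\sinh(kb)/\sinh b$. Its multiplicity is
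$$\frac k{n+1}\binom{n+1}{(n+1+k)/2}=\frac{2^nk}{n+1}\,\mathbb P(|R_n|=k),$$
where $R_n$ is a sum of $n+1$ independent uniform signs.

On an irreducible block, invariant operators are scalar and vector operators are multiples of $\mathbf J$. Taking traces identifies the coefficients:
$$\mathbb E_ue^{2b\,u\cdot\mathbf J}=\frac{\chi_k}k\mathbf 1,\qquad\mathbb E_u\,u\,e^{2b\,u\cdot\mathbf J}=\frac{\chi_k'}{2kj(j+1)}\mathbf J.$$
The second average is zero when $j=0$. Since $a\cdot\mathbf J\preceq j|a|\mathbf 1$, maximizing over $|a|$ gives, for every $a$,
$$\mathbb E_u(2a^Tu-|a|^2)e^{2b\,u\cdot\mathbf J}\preceq\frac{\chi_k}k\Big\{\frac{\chi_k'}{(k+1)\chi_k}\Big\}^2\mathbf 1.$$
The right side does not depend on $a$. Its trace, summed over blocks and multiplied by $(2\cosh b)^{-n}$, therefore bounds the average gain of every measurement and decision rule. Using $0\le\chi_k'/\chi_k=k\ell(kb)-\ell(b)\le k\ell(kb)$, that gain is at most
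$$G_n=\frac{\mathbb E\big[\psi(bR_n)\{|R_n|/(|R_n|+1)\}^2\big]}{(n+1)\,b\sinh b\,\cosh^nb}\le\frac{\mathbb E\psi(bR_n)-\mathbb E\big[\psi(bR_n)/(|R_n|+1)\big]}{(n+1)\,b\sinh b\,\cosh^nb}.$$

The denominator is $r^2e^{r^2/2}+O(1/n)$. The function $\psi$ is smooth, and its first four derivatives are $O(e^{2|x|})$. A uniform sign shares three moments with $Z_0$. Replacing the signs one at a time by Gaussian variables therefore changes $\mathbb E\psi(bR_n)$ by $O(nb^4)$. As $b\sqrt{n+1}=r+O(1/n)$, we obtain
$$\mathbb E\psi(bR_n)=\mathbb E\psi(rZ_0)+O(1/n).$$
By the central limit theorem, the event $\sqrt n\le|R_n|\le2\sqrt n$ has probability bounded below. The subtracted expectation is thus at least a positive multiple of $n^{-1/2}$. Hence $G_n\le G_\infty-4c_r/\sqrt n$ for some $c_r>0$ and all large $n$.

If $M$ has total variation error $\epsilon$, then reporting $a(Y)$ has average gain at least $G_\infty-4\epsilon$. Therefore $\epsilon\ge c_r/\sqrt n$. ∎

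### 4.2 A lower bound for ordered Gaussian instruments

A sharper analysis of the earlier measurement cannot give Theorem 3.7. Put $\pi_{a,b}=\frac12\{\mathbf 1+a\sigma_x+(\frac12+b)\sigma_z\}$, and consider the faithful model $\rho_\theta=\pi_{\theta_1,\theta_2}\otimes\pi_{\theta_2,\theta_1}$ at $\theta_0=0$. With $Q=\frac43(\sigma_z-\frac12\mathbf 1)$, its SLDs are $\sigma_x\otimes\mathbf 1+\mathbf 1\otimes Q$ and $Q\otimes\mathbf 1+\mathbf 1\otimes\sigma_x$. Their moment matrix is $\frac73I_2$.

The Holevo minimizers $X_1,X_2$ are thus $\frac37$ times the SLDs, $V=\frac37I_2$, and no ancilla is needed. Let $\widetilde P_n^{\,\eta}$ be the output law at $\theta=0$ of the ordered Gaussian instruments for this list. By symmetry, it does not matter which coordinate is measured first.

**Proposition 4.2 (Uncorrected disturbance).** *There is $c>0$ such that, for all sufficiently large $n$,*
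$$\inf_{\eta>0}\operatorname{TV}\{\widetilde P_n^{\,\eta},N(0,V)\}\ge c\,n^{-1/4}.$$

*Proof.* The first output is a normalized sum of $n$ bounded centered independent variables plus $N(0,\eta^2)$ noise. Hence $\mathbb E\cos Y_1=e^{-\eta^2/2}\{e^{-3/14}+O(n^{-1/2})\}$, whereas the Gaussian value is $e^{-3/14}$. This proves the claim for $\eta^2\ge n^{-1/4}$.

Suppose $\eta^2<n^{-1/4}$. Averaged over its outcome, the first instrument conjugates every copy by $e^{iSX_1}$, with a common $S\sim N(0,(4n\eta^2)^{-1})$. This rotates the first qubit and leaves the state of the second unchanged. Put $S'=3S/7$.

Given $S$, the spectral outcomes of $X_2$ are independent and bounded, with mean $-\frac47\sin^2S'$ and variance in $[9/49,1]$. The output $Y_2$ is their normalized sum plus $N(0,\eta^2)$ noise. The classical Berry–Esseen theorem gives
$$\mathbb P(Y_2\le0)\ge\tfrac12+c\,\mathbb E\min\{1,\sqrt n\sin^2S'\}-Cn^{-1/2}.$$
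Let $\tau$ be the standard deviation of $S'$, so that $\tau^2\ge cn^{-3/4}$. The density of $S'$ modulo $\pi$ is at most $1/\pi+1/(\sqrt{2\pi}\,\tau)$. Consequently $|\sin S'|\ge\min(\tau,1)/5$ with probability at least $1/2$. The expectation above is then at least $cn^{-1/4}$, which proves the claim. ∎

## 5. Conclusion

Cancelling expected commutators identifies the Holevo covariance. Cancelling the double commutators as well brings the output law to that Gaussian target at the rate $n^{-1/2}$, and Theorem 4.1 shows that this order cannot be improved in general. The correction is computed from $p^3$ one-copy moments, and its norm is controlled without spectral gaps. For faithful finite-dimensional models, the same order holds for risk and coverage when the center is unknown.

The absolute constant in (1.3) has not been evaluated, and the powers of $p$ and $\Lambda$ are not claimed to be optimal. The lower bounds concern the output distribution. They do not determine the minimax risk on a finite ball, where shrinkage can go below the Holevo value.

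## Appendix A. Proof of Lemma 3.5 (Complex frequencies and total variation)

We approximate $F-1$ by a Taylor polynomial and bound its inverse transform with the Hermite isometry of Bargmann (1961). Fourier inversion is used only for the remainder. Assume $\mathcal J<\infty$ and $\lambda_0\ge2$.

Write $F-1=\sum_{k\ge0}F_k$, with $F_k$ homogeneous of degree $k$. Cauchy's estimate gives $|F_k(t)|\le(|t|/R)^k$. Put $k_*=\lfloor R^2/4\rfloor$ and
$$G(t)=\sum_{k\le k_*}F_k(t)=\sum_\alpha a_\alpha t^\alpha,\qquad g=\varphi\sum_\alpha a_\alpha(-i)^{|\alpha|}\mathrm{He}_\alpha,$$
where $\mathrm{He}_\alpha$ are the Hermite polynomials for $\varphi$. Then $\widehat g(t)=e^{-|t|^2/2}G(t)$.

Let $\gamma$ be the measure on $\mathbb C^p$ with density $\pi^{-p}e^{-|t|^2}$. Orthogonality of the Hermite polynomials under $\varphi$, and of the monomials under $\gamma$, gives
$$\int\frac{|g|^2}\varphi\,dy=\sum_\alpha|a_\alpha|^2\alpha!=\sum_{k\le k_*}\int|F_k|^2d\gamma.$$
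Under the probability measure proportional to $|F_k|^2\gamma$, the variable $|t|^2$ has a gamma law with mean $k+p\le R^2/2$. By Markov's inequality, the ball $|t|\le R$ carries at least half of its mass. The $F_k$ are also orthogonal on this ball. Therefore
$$\int\frac{|g|^2}\varphi\,dy\le2\int_{|t|\le R}|F-1|^2d\gamma\le2b^2\int(1+|t|/\sqrt p)^{12}d\gamma\le Cb^2.$$
Since $\int(1+|y|^2/p)^2\varphi\le6$, the Cauchy–Schwarz inequality gives
$$\int(1+|y|^2/p)\,|g|\,dy\le Cb.\tag{A.1}$$

For real $|t|\le R/e$, we have $|F-1-G|\le\sum_{k>k_*}e^{-k}\le2e^{-R^2/4}$. For every real $t$, the inequality $\log u\le u^2/2$ gives
$$|1+G(t)|\le(k_*+2)\max(1,|t|/R)^{k_*}\le(k_*+2)e^{|t|^2/8}.$$
Consequently,
$$\int|\widehat f-\widehat\varphi-\widehat g|\,dt\le\mathcal J+2(2\pi)^{p/2}e^{-R^2/4}+(k_*+2)(4\pi)^{p/2}e^{-R^2/(8e^2)}\le\mathcal J+C^pe^{-R^2/70}.$$
The real ball of radius $R$ has volume at most $(\sqrt{2\pi e}\,\lambda)^p$, and the weight is at most $2\lambda^2$ on it. Fourier inversion thus gives
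$$\int_{|y|\le R}(1+|y|^2/p)\,|f-\varphi-g|\,dy\le2\lambda^{p+2}\big(\mathcal J+C^pe^{-p\lambda^2/70}\big).\tag{A.2}$$
Outside the ball, use $(\varphi-f)_+\le\varphi$. The Cauchy–Schwarz and Chernoff inequalities give
$$\int_{|y|>R}(1+|y|^2/p)\,\varphi\,dy\le\sqrt6\,2^{p/4}e^{-p\lambda^2/8}.\tag{A.3}$$
For a large absolute $\lambda_0$, the terms of (A.2) and (A.3) that do not involve $\mathcal J$ are at most $Ce^{-\lambda^2/100}$ for all $p\ge1$. Adding (A.1)–(A.3) proves the lemma. ∎

## Appendix B. Proof of Theorem 3.9 (Uniform guarantees without a known center)

We control the centers, reduce the statistics to a martingale, and apply Lindeberg replacement. Martingale methods for adaptive quantum estimation go back to Fujiwara (2006). In this appendix, constants may depend on the model, $\mathcal K$, $W$ and the pilot POVM, but not on $\theta$, $k$ or $n$.

### B.1 Uniform model constants

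We have $\operatorname{Tr}WV\ge\lambda_{\min}(W)\lambda_{\min}(\rho_\theta)\sum_j\operatorname{Tr}X_j^2$. The list obtained by applying $\mathbb I^{-1}$ to the SLDs satisfies (1.1) and is bounded on $\mathcal K$. Comparison with it shows that the minimizers $X_\theta$ are uniformly bounded. Since $V_\theta\succeq\mathbb I(\theta)^{-1}$, so are $V_\theta$, $V_\theta^{-1}$ and $\Lambda$.

For $\theta'$ near $\theta$, center $X_\theta$ at $\rho_{\theta'}$. Then multiply the list by the inverse of the matrix
$$\big(\operatorname{Tr}(\partial_k\rho_{\theta'})X_{\theta,j}\big)_{jk}=I_p+O(|\theta'-\theta|).$$
The result satisfies (1.1) at $\theta'$, and its objective differs from $C_W(\theta)$ by $O(|\theta'-\theta|)$. Thus $C_W(\cdot)$ is Lipschitz. The sets of minimizers are compact and have a closed graph, so a Borel choice exists. The same holds for the eigenbasis in Lemma 3.1.

### B.2 Accuracy of the centers

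Let $\mathcal F_k$ be generated by the pilot and $Y_1,\dots,Y_k$. Put
$$d_k=|\vartheta_k-\theta|,\qquad e_k=n_k^{-1/2}+n_k^{1/2}d_k^2\ge d_k.$$
Given $\mathcal F_{k-1}$, Theorem 3.6 applies at stage $k$ with $\delta\le Cd_k$ and $\varepsilon\le Ce_k$.

The pilot probabilities form a one-to-one immersion of the compact set $\mathcal K$, so their inverse is Lipschitz. Hoeffding's inequality gives $\mathbb P(d_1>u)\le Ce^{-cn_0u^2}$. In particular, the event $\mathcal A=\{d_1\le n^{-1/8}\}$ fails with probability at most $Ce^{-cn^{1/4}}$.

By Taylor's formula and (3.12),
$$\mathbb E\big[|\widehat\theta_k-\theta|^4\mid\mathcal F_{k-1}\big]^{1/4}\le C\big(d_k^2+n_k^{-1/4}d_k+n_k^{-1/2}\big).$$
On $\mathcal A$, the projection set contains $\theta$. Hence $d_{k+1}\le|\widehat\theta_k-\theta|$ and $d_k\le2n^{-1/8}$ there. Also $n_k\ge\sqrt n/2$ and $n_{k+1}\le3n_k$. The numbers $a_k=\sqrt{n_k}\,\|\mathbf 1_{\mathcal A}d_k\|_{L^4}$ therefore satisfy
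$$a_1\le C,\qquad a_{k+1}\le Cn^{-1/8}a_k+C.$$
They are uniformly bounded for large $n$. Since $d_k\le\operatorname{diam}\mathcal K$ on $\mathcal A^c$, we conclude that
$$\|d_k\|_{L^4}\le Cn_k^{-1/2},\qquad\mathbb Ee_k\le Cn_k^{-1/2},\qquad\sum_kw_k\mathbb Ee_k\le\frac CN\sum_k\sqrt{n_k}\le\frac C{\sqrt n}.\tag{B.1}$$

### B.3 Bias correction and risk

With the observables and the variable $S$ of stage $k$, (3.15) gives
$$g_k(\theta')=\vartheta_k-\theta'+V_{\vartheta_k}^{1/2}\big(\operatorname{Tr}\bar\rho_{\theta'}\,\mathbb EA_j(S)\big)_{j\le p}.$$
The bound on $m^+$ in (3.8) holds for every state $\sigma$, with $\delta\le2$. Taking the supremum over $\sigma$ gives $\|\mathbb EA_j(S)-A_j\|\le C\,\mathbb E(x^2+x^4)\le Cn_k^{-1/2}$. By calibration at $\vartheta_k$, the derivative of $g_k$ therefore satisfies
$$\|Dg_k(\theta')\|\le C\big(|\theta'-\vartheta_k|+n_k^{-1/2}\big).$$
Integrating along the segment from $\vartheta_K$ to $\theta$ gives
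$$|g_k(\theta)-g_k(\vartheta_K)|\le Cd_K\big(d_k+d_K+n_k^{-1/2}\big).$$
By (B.1), this quantity has $L^2$ norm at most $C(nn_k)^{-1/2}$.

Put $\Delta_k=V_{\vartheta_k}^{1/2}(Y_k-\mathbb E[Y_k\mid\mathcal F_{k-1}])$, so that $\widehat\theta_k-\theta=g_k(\theta)+n_k^{-1/2}\Delta_k$. For uniformly bounded $\mathcal F_{k-1}$-measurable matrices $G_k$,
$$\sqrt N\sum_kw_kG_k(\widetilde\theta_k-\theta)=\sum_k\sqrt{w_k}\,G_k\Delta_k+\Xi,\qquad\|\Xi\|_{L^2}\le Cn^{-1/2}.\tag{B.2}$$
Here $\Xi=\sqrt N\sum_kw_kG_k\{g_k(\theta)-g_k(\vartheta_K)\}$ is $\mathcal F_{K-1}$-measurable.

Take $G_k=I_p$. By (3.11) and the Lipschitz property of $C_W(\cdot)$,
$$\mathbb E\big[\|\Delta_k\|_W^2\mid\mathcal F_{k-1}\big]=C_W(\theta)+O(e_k).$$
The $\Delta_k$ are martingale differences and hence orthogonal. Now (B.1), (B.2) and $n/N=1+O(n^{-1/2})$ prove the risk statement.

### B.4 Total variation

Take $G_k=V_{\vartheta_k}^{-1/2}$ for the pivot. For the last assertion of the theorem, take $G_k=V_\theta^{-1/2}$. In either case $\|G_kV_{\vartheta_k}G_k^T-I_p\|\le Cd_k$.

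The vector $G_k\Delta_k$ is the image of $Y_k-\mu$ under an affine map, where $\mu$ is the stage-$k$ centering in Theorem 3.6. The linear part of this map and its inverse are bounded. By (3.11), its shift is at most $C\min(1,e_k)$. Such a map increases $d_*$ by at most a constant factor. Gaussian laws are Lipschitz in $d_*$ on compact sets of means and nonsingular covariances. Hence (3.13) gives
$$d_*\{\mathcal L(G_k\Delta_k\mid\mathcal F_{k-1}),N(0,I_p)\}\le Ce_k.\tag{B.3}$$

Fix a Borel function $0\le f\le1$, and let $Z_0\sim N(0,I_p)$ be independent of the data. Put
$$Q_k=\sum_{j\le k}\sqrt{w_j}\,G_j\Delta_j,\qquad f_k(y)=\mathbb Ef\big(y+(w_{k+1}+\dots+w_K)^{1/2}Z_0\big).$$
Conditioning on $\mathcal F_{K-1}$ and using (B.3) gives
$$|\mathbb Ef(Q_K+\Xi)-\mathbb Ef_{K-1}(Q_{K-1}+\Xi)|\le C\,\mathbb Ee_K\le Cn^{-1/2}.$$
Since $w_K\ge1/3$, the functions $f_k$ with $k<K$ have uniformly bounded first and second derivatives. Removing $\Xi$ therefore costs $O(n^{-1/2})$.

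For $1\le k<K$, subtract from $y\mapsto f_k(Q_{k-1}+\sqrt{w_k}\,y)$ its affine Taylor polynomial at zero. The remainder is at most $Cw_k|y|^2$ in modulus. The affine part has the same mean under the two centered laws in (B.3). Hence
$$|\mathbb Ef_k(Q_k)-\mathbb Ef_{k-1}(Q_{k-1})|\le Cw_k\,\mathbb Ee_k.$$
Summing and using (B.1) gives $|\mathbb Ef(Q_K+\Xi)-\mathbb Ef(Z_0)|\le Cn^{-1/2}$, uniformly in $f$. This proves the statement for the pivot. For the last assertion, replacing $\sqrt N$ by $\sqrt n$ changes the Gaussian comparison law by a further $O(n^{-1/2})$ in total variation. ∎
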